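\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Free commutative Moufang loops\\ with at most seven generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Grishkov and Shestakov on the orders of the free commutative Moufang loops of exponent 3 with $n\le 7$ generators. The proof also decides between the two orders that the theorem allows for $n=7$: the loop has order $3^{1014}$ and embeds into the loop of invertible elements of a commutative alternative algebra.
\end{abstract}

\section{Introduction}

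A {\it commutative Moufang loop} (CML) is a commutative loop with the identity $xy\cdot zx=(x\cdot yz)x$. In such a loop the cubes are central, and every {\it associator}
$$
[x,y,z]=(xy\cdot z)(x\cdot yz)^{-1}
$$
has order dividing 3. The essential case is therefore that of exponent 3. Let $L_n$ be the free CML of exponent 3 on $n$ generators. It has finite order $3^{\delta(n)}$, and Yu.~Manin \cite[Problem 10.2]{Ma} asked for the value of $\delta(n)$.

Upper estimates for $\delta(n)$ go back to the associator calculus of R.~Bruck \cite{Br}. Lower estimates come from loops built on Grassmann algebras; in this way L.~B\'en\'eteau \cite{Be} found $\delta(4)$ and $\delta(5)$. J.D.H.~Smith \cite{Sm} proposed a conjectural formula for all $n$. A.~Grishkov and I.~Shestakov showed that this formula fails for $n=7$. They proved \cite[Theorem 1.1]{GS} that $\delta(n)=4,12,49,220$ for $n=3,4,5,6$, that $\delta(7)$ is $1014$ or $1035$, and that the first value occurs exactly when $L_7$ embeds into the loop of invertible elements of a unital commutative alternative algebra.

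We prove their theorem in the following sharper form.

\begin{thm}\label{t1}
We have
$$
\delta(3)=4,\quad \delta(4)=12,\quad \delta(5)=49,\quad \delta(6)=220,\quad \delta(7)=1014.
$$
For every $n\le 7$ the loop $L_n$ embeds into the loop of invertible elements of a unital commutative alternative algebra.
\end{thm}

Thus both sides of their equivalence are true, and Conjecture 1.2 of \cite{GS}, that $L_7$ has no such embedding, is false.

\smallskip

Our framework is that of \cite{GS}: we compare the graded 3-algebra of $L_n$ with an algebra due to Shestakov, and we start from the same results of Bruck. In \cite{GS} the comparison is made separately for each pattern of repeated letters. It uses a rank calculation for each pattern, a reduction of a list of 90 words, a further reduction in degree 9, and an identity of alternative algebras checked by computer.

Here the arguments of a word are arbitrary vectors, and three kinds of words suffice. They are Bruck's words $f$ and two compositions of such words, $h$ and $g$. The values of $f$ and $h$ are counted by the classical straightening of two-column tableaux, and those of $g$ by dividing by a determinant. The main new step is the three-term relation of Lemma \ref{key}. It excludes the value $1035$, so that free alternative algebras and their identities are not needed.

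\smallskip

All references to \cite{GS} are to the arXiv text. The abstract of the journal version announces a calculation of the order of $L_7$. We have not seen that version and claim no priority for the value $1014$. A preprint of N.~Sandu \cite[Corollary 6.6]{San} asserts that every CML embeds into an alternative algebra; we do not use this assertion.

\section{Constructions}

Fix $n\le 7$ and an algebraic closure $\kk$ of ${\bf F}_3$. Put $L=L^{(0)}=L_n$ and $L^{(i+1)}=[L^{(i)},L,L]$. We need the following classical facts from \cite[Chapter VIII]{Br}, which are also the starting point of \cite{GS}.

\begin{itemize}
\item[(B1)] $L^{(i)}=1$ for large $i$ (the Bruck--Slaby theorem).

\item[(B2)] The factors $L^{(i)}/L^{(i+1)}$ are vector spaces over ${\bf F}_3$, and $[L^{(i)},L^{(j)},L^{(l)}]\subseteq L^{(i+j+l+1)}$. On the direct sum of the factors the associator induces an alternating trilinear operation $(x,y,z)$, and every map $u\mapsto(u,p,q)$ is a derivation of this operation.

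\item[(B3)] In a CML, the element $[[\ldots[[x,y,a_1],a_1,a_2],\ldots],a_s,z]$ is symmetric in $a_1,\ldots,a_s$ and skew-symmetric in $x,y,z$.
\end{itemize}

Extending scalars, we obtain the graded 3-algebra
$$
K=K_1\oplus K_3\oplus K_5\oplus\cdots,\qquad K_{2i+1}=\kk\otimes_{{\bf F}_3} L^{(i)}/L^{(i+1)}.
$$
By (B1), $\delta(n)=\dim K$. The classes $v_1,\ldots,v_n$ of the free generators form a basis of $V=K_1$, and $K_{d+2}=(K_d,V,V)$.

We write $u.pq=(u,p,q)$, $u.pq.rt=((u,p,q),r,t)$, and so on. For $x,y,z\in K$ and a list $A=(a_1,\ldots,a_s)$ of vectors of $V$, put
$$
f(x,y,z;A)=x.ya_1.a_1a_2.\cdots.a_sz;
$$
for the empty list this means $x.yz$. Then
\begin{equation}\label{bruck}
f \hbox{ is alternating in } x,y,z\in K \hbox{ and symmetric in } a_1,\ldots,a_s\in V.
\end{equation}
Indeed, (B3) gives this for homogeneous arguments defined over ${\bf F}_3$. The required identities are linear in $x,y,z$ and have degree at most 2 in each coordinate of each $a_i$, so they remain valid over $\kk$. Directly from the definition, two such words can be joined:
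\begin{equation}\label{join}
f(f(x,y,p;A_1),p,q;A_2)=f(x,y,q;A_1,p,A_2).
\end{equation}
The other two words that we need have all their arguments in $V$:
\begin{align*}
h(x_1,\ldots,x_5;A)&=f(x_1,x_2,x_3;A).x_4x_5,\\
g(x_1,\ldots,x_5;a,b)&=f(f(x_1,x_2,x_3;a),x_4,x_5;b).
\end{align*}

\medskip

Next we recall Shestakov's algebra (see \cite[Section 2]{GS}). Let $\Lambda$ be the Grassmann algebra of the sum $V\oplus V'\oplus V''\oplus\cdots$ of copies of $V$. Let $u\mapsto u'$ be the even derivation that takes each copy identically to the next. The algebra $C$ is the space $\Lambda$ with the product
$$
x\cdot y=\begin{cases} x'y-xy' & \hbox{if $x$ and $y$ are odd,}\\ xy & \hbox{if $x$ or $y$ is even.}\end{cases}
$$
It is unital and commutative. Its associator $(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)$ vanishes when two arguments are even. For odd $x,y,z$ and even $e$, expansion in characteristic 3 gives
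$$
(x,y,e)=(e,x,y)=-(x,e,y)=xye',\qquad (x,y,z)=(xyz)'.
$$
Hence $C$ is alternative, and its invertible elements form a CML $U(C)$.

\begin{lem}\label{phi}
There is a linear map $\phi:K\to C$ that preserves degrees, is the identity on $V$, and satisfies
\begin{equation}\label{model}
\phi(u.pq)=(\phi(u)\,pq)'\qquad(u\in K,\ p,q\in V).
\end{equation}
If $\phi$ is injective, then $L$ embeds into $U(C)$.
\end{lem}

\begin{pf}
Let $I_d$ be the span of the Grassmann monomials of length at least $d$, so that $I_d\cdot I_e\subseteq I_{d+e}$. Every monomial in $I_1$ has cube zero in $C$, and cubing is additive by Artin's theorem. So $1+I_1$ is a CML of exponent 3. Let $\rho:L\to 1+I_1$ be the homomorphism that sends the free generators to the elements $1+v_i$. For $u\in I_d$ and $p,q\in I_1$ we have
\begin{align*}
[1+u,1+p,1+q]&=1+(u,p,q)\cdot\big((1+u)\cdot((1+p)\cdot(1+q))\big)^{-1}\\
&\in 1+(u,p,q)+I_{d+3}.
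\end{align*}
By induction, $\rho(L^{(i)})\subseteq 1+I_{2i+1}$. Taking the component of degree $2i+1$ of $\rho$ gives an additive map on $L^{(i)}/L^{(i+1)}$. These maps extend linearly to $\phi$, and the same formula gives (\ref{model}). If $\phi$ is injective, then $\ker\rho$ lies in every $L^{(i)}$ and is trivial by (B1).
\end{pf}

Our last construction serves for counting. Consider a polynomial map $\Phi(x_1,\ldots,x_m;a_1,\ldots,a_s)$ from $V^{m+s}$ to a vector space, linear in each $x_j$ and homogeneous quadratic in each $a_i$. Call it a {\it flag map of type $(m,s)$} if it is alternating in the $x_j$ and does not change when a multiple of some $a_i$ is added to any other argument. A flag map vanishes when its arguments are linearly dependent, since one of them can then be reduced to zero. The basic example takes values in $\Lambda$:
$$
\Phi_{m,s}=x_1\cdots x_m\,a_1'a_1\cdots a_s'a_s .
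$$
The next lemma is a special case of the classical straightening law (see \cite{DEP}). We include the usual proof.

\begin{lem}\label{flag}
The values of a flag map of type $(m,s)$ span a space of dimension at most
$$
w(m,s)=\binom n{m+s}\binom ns-\binom n{m+s+1}\binom n{s-1}.
$$
For $\Phi_{m,s}$ the dimension equals $w(m,s)$.
\end{lem}

\begin{pf}
Let $(t_{il})$ be the matrix whose rows are the coordinates of $a_1,\ldots,a_s$, $x_1,\ldots,x_m$. Write $\Phi=\sum c_Tt^T$. Here $T$ is a tableau with $s$ nondecreasing rows of length 2 followed by $m$ rows of length 1, and $t^T$ has a factor $t_{il}$ for each entry $l$ in row $i$. The values of $\Phi$ and the coefficients $c_T$ have the same span. Order the tableaux lexicographically, reading row after row. Call $T$ {\it standard} if its columns strictly increase.

Invariance under adding multiples of row $i$ to row $j$ gives $\sum_l t_{il}\,\partial\Phi/\partial t_{jl}=0$. Choose an entry $l$ in row $j$ of $T$ and take the coefficient of $t^Tt_{il}/t_{jl}$. This expresses $c_T$ or $2c_T$ through the coefficients of the tableaux obtained by exchanging $l$ with an unequal entry of row $i$. If the first column of $T$ fails to increase between two adjacent rows, apply this to those rows, with $l$ the first entry of the lower one. If the second column fails, take for $l$ the second entry of the upper one. In both cases every exchange produces an earlier tableau. So the $c_T$ with $T$ standard span all the values.

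The coordinates of $\Phi_{m,s}$ are, up to sign, products of a minor on all $m+s$ rows and a minor on the first $s$ rows. If these minors are indexed by the two columns of a standard $T$, the earliest monomial in their product is $t^T$. Such products are therefore linearly independent, and $\Phi_{m,s}$ attains the bound.

Finally, a pair of subsets $I,J\subseteq\{1,\ldots,n\}$ of sizes $m+s,s$ fails to be the pair of columns of a standard tableau exactly when $|J\cap[1,l]|>|I\cap[1,l]|$ for some $l$. Exchanging these two intersections for the least such $l$ is a bijection onto all pairs of sizes $m+s+1,s-1$. So there are $w(m,s)$ standard tableaux.
\end{pf}

For odd $d\le 11$ define $N_d$ by the following table, and put $N_d=0$ for $d>11$.
$$
\begin{array}{c|cccccc|c}
 &N_1&N_3&N_5&N_7&N_9&N_{11}&\\
n&n&w(3,0)&w(3,1)&w(3,2)+w(5,1)&w(3,3)+49\binom n7&w(3,4)&\hbox{sum}\\[2pt] \hline
3&3&1&0&0&0&0&4\\
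4&4&4&4&0&0&0&12\\
5&5&10&24&10&0&0&49\\
6&6&20&84&84+6&20&0&220\\
7&7&35&224&392+48&224+49&35&1014
\end{array}
$$
Theorem \ref{t1} reduces to the next statement.

\begin{thm}\label{ma}
For $n\le 7$ the map $\phi$ is injective, and $\dim K_d=N_d$ for all odd $d$.
\end{thm}

Put ${\cal C}_d=\phi(K_d)$. We show that $\dim{\cal C}_d\ge N_d$ in Section 3 and that $\dim K_d\le N_d$ in Section 4.

\section{The dimensions of ${\cal C}_d$}

\begin{prop}\label{low}
$\dim{\cal C}_d\ge N_d$ for all odd $d$.
\end{prop}

\begin{pf}
The case $d=1$ is clear. For the others, note first that differentiation is injective on $I_1$. Indeed, let $0\ne u\in I_1$, and let $v_i^{(j)}$ be a generator occurring in $u$ with the order $j$ of the derivative maximal. Write $u=v_i^{(j)}u_1+u_2$, where $u_1,u_2$ do not involve it. The part of $u'$ that involves $v_i^{(j+1)}$ is then $v_i^{(j+1)}u_1\ne0$.

Since $(ua)'a=ua'a$ for $a\in V$, formula (\ref{model}) gives by induction
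\begin{align*}
\phi(f(x_1,x_2,x_3;a_1,\ldots,a_s))&=\{x_1x_2x_3\,a_1'a_1\cdots a_s'a_s\}',\\
\phi(h(x_1,\ldots,x_5;a))&=\{(x_1x_2x_3\,a'a)'\,x_4x_5\}',\\
\phi(g(x_1,\ldots,x_5;a,b))&=\{(x_1x_2x_3\,a'a)'\,x_4x_5\,b'b\}'
\end{align*}
for arguments in $V$. By injectivity, we may count dimensions with the expressions in braces.

The first expression is $\Phi_{3,s}$. It contributes $w(3,s)$ dimensions in degree $2s+3$. Now project onto the span of the monomials that have a factor from $V''$. This kills the first expression and takes the second to
$$
x_1\cdots x_5\,a''a .
$$
This is $\Phi_{5,1}$ with $V''$ in place of $V'$, so we gain $w(5,1)$ further dimensions in degree 7. For $n=7$ the third expression goes to
$$
x_1\cdots x_5\,a''a\,b'b=\pm\det(x_1,\ldots,x_5,a,b)\;v_1\cdots v_7\;a''b'.
$$
The tensors $a\otimes b$ with $a,b$ independent span $V\otimes V$, so we gain 49 further dimensions in degree 9.
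\end{pf}

\section{The dimensions of $K_d$}

Let $B_{2s+3}\subseteq K_{2s+3}$ be the span of the elements $f(x,y,z;a_1,\ldots,a_s)$ with all arguments in $V$, and let $B=\bigoplus_s B_{2s+3}$. The sign $\equiv$ denotes congruence modulo $B$.

\begin{lem}\label{fgh}
For arguments in $V$ the following hold.

(i) $f$ is a flag map of type $(3,s)$.

(ii) Modulo $B$, $h$ is a flag map of type $(5,s)$.

(iii) $g\equiv0$ whenever its seven arguments are linearly dependent.
\end{lem}

\begin{pf}
(i) For $u\in K$ and $y,z,a,b\in V$, expansion gives
\begin{align*}
f(u,y,z;a,a+b)&=f(u,y,z;a,b)+u.ya.ab.az,\\
f(u,y,z;a+b,a)&=f(u,y,z;b,a)-u.ya.ab.az.
\end{align*}
By the symmetry in (\ref{bruck}),
\begin{equation}\label{three}
u.ya.ab.az=0.
\end{equation}
So $f(x,y,z;a_1,\ldots,a_s)$ does not change when a multiple of $a_{s-1}$ is added to $a_s$. It also vanishes for $z=a_s$. Together with (\ref{bruck}), this proves (i).

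(ii) Both $h$ and $g$ are alternating in $x_1,x_2,x_3$ and in $x_4,x_5$. By (\ref{join}), both lie in $B$ when $x_3=x_4$. Hence, modulo $B$, both are alternating in $x_1,\ldots,x_5$. Now (ii) follows from (i).

(iii) If $a,b$ are dependent, then $g=0$ by (\ref{three}). Otherwise some $x_j$ is a linear combination of the other six arguments. It remains to use the alternation just proved and the fact that, by (i), $g=0$ when $x_1=a$ or $x_5=b$; the latter is also immediate from the definition.
\end{pf}

The space $(B_{2s+3},V,V)$ is spanned by the values of $h(x_1,\ldots,x_5;a_1,\ldots,a_s)$, and it contains $B_{2s+5}$ by (\ref{join}). Thus (ii) gives
\begin{equation}\label{step}
(B_{2s+3},V,V)=B_{2s+5}\qquad\hbox{if } n<s+5.
\end{equation}

The main relation comes from applying (\ref{bruck}) with an associator as one of the arguments.

\begin{lem}\label{key}
For arguments in $V$,
$$
h(x_1,x_2,x,y,z;a,b)\equiv g(x_1,x_2,x,y,z;a,b)+g(x,y,z,x_1,x_2;b,a).
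$$
\end{lem}

\begin{pf}
Denote the three terms by $h_0$, $g_1$, $g_2$, and write $\la p,q,r\ra=f(p,q,r;b)$. By (\ref{bruck}),
$$
2\la p,y,z\ra=p.yb.bz-p.bz.yb .
$$
A commutator of derivations is a derivation, so $p\mapsto\la p,y,z\ra$ is a derivation of $K$.

Put $u=(x_1,x_2,a)$. Then $g_1=\la(u,a,x),y,z\ra$, and by (\ref{bruck})
$$
g_2=f(x_1,x_2,\la x,y,z\ra;a)=(u,a,\la x,y,z\ra)=-\la x,y,z\ra.au .
$$
Applying our derivation to $(u,a,x)$, we get
\begin{equation}\label{e1}
g_1=\la u,y,z\ra.ax+\la a,y,z\ra.xu+g_2 .
\end{equation}
For $c\in V$, the equality $f(y,z,u;b,c)=f(u,y,z;b,c)$ reads $\la c,y,z\ra.cu=\la u,y,c\ra.cz$. Linearizing it in $c$, with the values $a$ and $x$, we get
\begin{equation}\label{e2}
\la a,y,z\ra.xu-g_2=\la u,y,a\ra.xz+\la u,y,x\ra.az .
\end{equation}
Substitution of (\ref{e2}) into (\ref{e1}) gives
$$
g_1-2g_2=\la u,y,a\ra.xz+\big(\la u,y,z\ra.ax+\la u,y,x\ra.az\big).
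$$
The left side is $g_1+g_2$. By (\ref{bruck}) and (\ref{join}), the sum in parentheses is a linearization in $c$ of
$$
\la u,y,c\ra.ac=-f(u,y,a;b,c)=f(u,a,y;b,c)=f(x_1,x_2,y;a,b,c),
$$
so it lies in $B$. In the same way, and by Lemma \ref{fgh}(ii),
$$
\la u,y,a\ra.xz=-f(u,a,y;b).xz=-h(x_1,x_2,y,x,z;a,b)\equiv h_0 .
$$
Hence $g_1+g_2\equiv h_0$.
\end{pf}

\begin{prop}\label{up}
$\dim K_d\le N_d$ for all odd $d$.
\end{prop}

\begin{pf}
By Lemmas \ref{flag} and \ref{fgh}(i), $\dim B_{2s+3}\le w(3,s)$. We have $K_1=V$ and $K_3=B_3$, and we continue by means of $K_{d+2}=(K_d,V,V)$.

\smallskip
{\bf Degree 5.} The space $K_5$ is spanned by the values of $h$ with the empty list $A$. The derivation rule in (B2) says that
$$
h(x_1,\ldots,x_5)=h(x_1,x_4,x_5,x_2,x_3)+h(x_2,x_4,x_5,x_3,x_1)+h(x_3,x_4,x_5,x_1,x_2).
$$
The three permutations are even, so $h\equiv3h=0$ by Lemma \ref{fgh}(ii). Thus $K_5=B_5$.

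\smallskip
{\bf Degree 7.} Now $K_7$ is spanned by the elements $h(x_1,\ldots,x_5;a)$. By Lemmas \ref{flag} and \ref{fgh}(ii), $\dim K_7/B_7\le w(5,1)$.

\smallskip
{\bf Degree 9.} Let $G$ be the span of $B_9$ and the values of $g$. We claim that $K_9=G$, that is,
$$
h(x_1,\ldots,x_5;a).pq\in G
$$
for all arguments in $V$. Lemma \ref{key} gives $(B_7,V,V)\subseteq G$. Hence, for fixed $p,q$, this element taken modulo $G$ is a flag map of $x_1,\ldots,x_5;a$. We may therefore assume that these six vectors are independent. Extend $x_1,\ldots,x_5,x_5+a$ to a basis of $V$; since $n\le7$, at most one vector is added. It suffices to treat distinct basis vectors $p,q$, and by skew-symmetry we may assume that $p$ is one of $x_1,\ldots,x_5,x_5+a$. The flag property allows us to permute the $x_j$ or to replace $x_5$ by $x_5+a$, so we may assume $p=x_5$. But
$$
h(x_1,\ldots,x_5;a).x_5q=g(x_1,\ldots,x_4,q;a,x_5)\in G,
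$$
which proves the claim.

For $n\le6$, Lemma \ref{fgh}(iii) now gives $K_9=B_9$. For $n=7$ it shows that each coordinate of $g$ in $K_9/B_9$ vanishes wherever the irreducible polynomial $\Delta=\det(x_1,\ldots,x_5,a,b)$ does. Each coordinate is therefore divisible by $\Delta$. The quotient has degree 0 in each $x_j$ and degree 1 in each of $a,b$. Thus
\begin{equation}\label{det}
g(x_1,\ldots,x_5;a,b)\equiv\Delta\,\beta(a,b)
\end{equation}
for some bilinear map $\beta:V\times V\to K_9$. The values of $\beta$ span $K_9$ modulo $B_9$, so $\dim K_9/B_9\le49$.

\smallskip
{\bf Degree 11.} By (\ref{step}), $(B_9,V,V)=B_{11}$. For $n\le6$ this gives $K_{11}=B_{11}$. Let $n=7$ and put $u=f(x_1,x_2,x_3;a)$. By (\ref{bruck}) and (\ref{join}),
\begin{align*}
g(x_1,\ldots,x_5;a,b).x_5x_3&=f(u,x_4,x_3;b,x_5)=-f(u,x_3,x_4;b,x_5)\\
&=-f(x_1,x_2,x_4;a,x_3,b,x_5)\equiv0 .
\end{align*}
By (\ref{det}), $\Delta\,(\beta(a,b).x_5x_3)\equiv0$ identically. Cancelling the nonzero polynomial $\Delta$, we get $\beta(a,b).x_5x_3\equiv0$ for all $a,b,x_3,x_5\in V$. So again $K_{11}=B_{11}$.

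\smallskip
{\bf Higher degrees.} By (\ref{step}), $K_{13}=B_{13}$. This space is spanned by the values of a flag map with eight arguments, so it is zero. Hence $K_d=0$ for all $d\ge13$.
\end{pf}

\noindent{\bf Proof of Theorems \ref{ma} and \ref{t1}.} Propositions \ref{low} and \ref{up} give
$$
N_d\le\dim\phi(K_d)\le\dim K_d\le N_d
$$
for every odd $d$. Since $\phi$ preserves degrees, Theorem \ref{ma} follows. The numbers $\delta(n)=\dim K$ are then those in the last column of the table, and $L_n$ embeds into $U(C)$ by Lemma \ref{phi}. \hfill$\Box$

\end{document}
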